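\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Form boundedness in arbitrary open sets]{Form boundedness of second order operators with distributional coefficients in arbitrary open sets and a converse to the Jacobian estimate}
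\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be an arbitrary open set. We show that a) an operator $\dv(A\nabla)+b\cdot\nabla+q$ with distributional coefficients is bounded from the Dirichlet energy space of $\Omega$ to its dual if and only if the symmetric part of $A$ is bounded, the total drift equals $c+\Div F$, and $q=\dv h$, where $F$ is a skew-symmetric matrix in $\BMO(\R^n)$ and $|c|^2+|h|^2$ is a Hardy weight for $\Omega$; b) a distribution acts boundedly on the Jacobians of compactly supported maps with gradient in $L^n(\Omega)$ if and only if it is the sum of a function in $\BMO(\R^n)$ and a function $S_0$ such that $|\nabla S_0|^n$ is an $n$-Hardy weight for $\Omega$. For $\Omega=\R^n$, part a) is a theorem of Maz'ya and Verbitsky. We assume nothing about the boundary, and all constants depend only on $n$. The results hold, more generally, when an arbitrary nonnegative measure is added to the energy. As an application we characterize infinitesimal form boundedness with respect to the Dirichlet Laplacian of any open set.
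\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a nonempty open set and $\mu$ is a nonnegative Radon measure on $\Omega$. For an integer $2\le m\le n$ and $u\in\Lip_c(\Omega)$ we set
\[
N_m(u):=\Big(\int_\Omega|\nabla u|^m\,dx+\int_\Omega|u|^m\,d\mu\Big)^{1/m}.
\]
The choices $\mu=0$ and $\mu=dx$ give the homogeneous and the inhomogeneous Sobolev norms. We denote by $\MM_m$ the space of scalar or vector-valued $c\in L^m_{\loc}(\Omega)$ for which
\begin{equation}\label{eq:mult}
\|c\,u\|_{L^m(\Omega)}\le C\,N_m(u)\qquad\text{for all }u\in C_c^\infty(\Omega),
\end{equation}
and by $\|c\|_{\MM_m}$ the least such $C$. When $\mu=0$ one calls $|c|^m$ an $m$-\emph{Hardy weight}. By a theorem of Maz'ya \cite[Chapter 2]{Ma}, \eqref{eq:mult} is then equivalent to the bound $\int_E|c|^m\le C'\,\mathrm{cap}_m(E,\Omega)$ for all compact $E\subset\Omega$.

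Our first aim is to determine all complex distributions $A=(a_{kl})$, $b=(b_l)$ and $q$ on $\Omega$ for which the operator
\[
Lu=\dv(A\nabla u)+b\cdot\nabla u+qu
\]
is \emph{form bounded}, in the sense that
\begin{equation}\label{eq:fb}
|\langle Lu,v\rangle|\le K\,N_2(u)\,N_2(v)\qquad\text{for all }u,v\in C_c^\infty(\Omega).
\end{equation}
This is the continuity hypothesis of the Lax--Milgram lemma for the Dirichlet problem. Our second aim is to answer the same question for the $n$-linear form $\langle S,\det\nabla u\rangle$, where $S$ is a distribution on $\Omega$.

For $\Omega=\R^n$ the first problem was solved by Maz'ya and Verbitsky, in \cite{MV02} for potentials and in \cite{MV06} for the general operator. Write $A^s$ and $A^a$ for the symmetric and skew-symmetric parts of $A$, and put $(\Div F)_l=\sum_k\partial_kF_{kl}$. They reduced \eqref{eq:fb} to an inequality for a potential and to the \emph{commutator inequality}
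\begin{equation}\label{eq:comm}
|\langle b_1,u\nabla v-v\nabla u\rangle|\le K\,N_2(u)\,N_2(v),\qquad b_1:=b+\Div A^a.
\end{equation}
For $\mu=0$ they proved that \eqref{eq:comm} holds exactly when, in the Hodge decomposition of $b_1$, the gradient part belongs to $\MM_2$ and the solenoidal part is $\Div F$ with $F\in\BMO$. They also treated $\mu=dx$.

In a general open set, potentials were characterized by Jaye, Maz'ya and Verbitsky \cite{JMV}. To our knowledge the problem for the drift, and hence for $L$, has remained open; see \cite{MV19} for an account of both settings. There are two difficulties. The first is that the Hodge decomposition no longer separates the two kinds of drift (Remark \ref{rem:strip}). The second is that a reduction to $\R^n$ by a Whitney partition of unity produces the term $\int|u|^2\dist(\cdot,\partial\Omega)^{-2}$. To control it one needs Hardy's inequality, which fails already in a punctured disc.

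Our first main result solves the problem in every open set.

\begin{theorem}\label{th:main}
The operator $L$ satisfies \eqref{eq:fb} for some $K$ if and only if the following hold:
\begin{itemize}
\item[(i)] $A^s\in L^\infty(\Omega)$;
\item[(ii)] $b+\Div A^a=c+\Div F$ in $\Omega$, where $c\in\MM_2$ and $F$ is a skew-symmetric matrix with entries in $\BMO(\R^n)$;
\item[(iii)] $q=\dv h+g\mu$ in $\Omega$, where $h\in\MM_2$ and $g\in L^\infty(\mu)$.
\end{itemize}
The least $K$ is comparable to the infimum of
\[
\|A^s\|_{L^\infty}+\|F\|_{\BMO(\R^n)}+\|c\|_{\MM_2}+\|h\|_{\MM_2}+\|g\|_{L^\infty(\mu)},
\]
with constants depending only on $n$.
\end{theorem}

Note that $F$ is in $\BMO$ of the whole space, whether or not $\Omega$ has any extension property. The geometry of $\Omega$ enters only through \eqref{eq:mult}, which involves no cancellation.

\begin{remark}\label{rem:strip}
Let $\mu=0$. In $\R^n$, a form bounded drift with zero divergence is of the form $\Div F$ with $F$ as in (ii). This is false in other open sets. In the strip $\R\times(0,1)$ the constant field $b=e_2$ belongs to $\MM_2$, by the Poincar\'e inequality. If $b=\Div F$ there, then $F_{12}=x_1+\mathrm{const}$ on the strip. But the averages of a function in $\BMO(\R^2)$ over unit squares grow at most logarithmically.
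\end{remark}

Coifman, Lions, Meyer and Semmes \cite{CLMS} proved that $\BMO$ functions act boundedly on Jacobians. In $\R^n$, with the homogeneous norm, no other functions do; see \cite{CLMS,Hy}. Our second result is the converse in an arbitrary open set.

\begin{theorem}\label{th:jac}
A distribution $S$ on $\Omega$ satisfies
\begin{equation}\label{eq:jac}
|\langle S,\det\nabla u\rangle|\le K\prod_{l=1}^nN_n(u_l)\qquad\text{for all }u_1,\dots,u_n\in C_c^\infty(\Omega)
\end{equation}
if and only if $S=F+S_0$ in $\Omega$, where $F\in\BMO(\R^n)$, $S_0\in W^{1,n}_{\loc}(\Omega)$ and $\nabla S_0\in\MM_n$. The least $K$ is comparable to the infimum of $\|F\|_{\BMO(\R^n)}+\|\nabla S_0\|_{\MM_n}$, with constants depending only on $n$.
\end{theorem}

Both theorems come from one statement about differential forms. For $u=(u_1,\dots,u_m)$ consider the $(m-1)$-form
\[
\Theta(u):=\sum_{l=1}^m(-1)^{l-1}u_l\,du_1\wedge\dots\wedge\widehat{du_l}\wedge\dots\wedge du_m .
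\]
Then $d\Theta(u)=m\,du_1\wedge\dots\wedge du_m$, and for $m=2$ we have $\Theta(u,v)=u\,dv-v\,du$.

\begin{theorem}\label{th:forms}
Let $2\le m\le n$ and let $T$ be a continuous linear functional on $C_c^\infty(\Omega;\Lambda^{m-1})$. Then
\begin{equation}\label{eq:T}
|T(\Theta(u))|\le K\prod_{l=1}^mN_m(u_l)\qquad\text{for all }u_1,\dots,u_m\in C_c^\infty(\Omega)
\end{equation}
if and only if there are an $(m-1)$-form $c\in\MM_m$ and an $m$-form $F\in\BMO(\R^n)$ such that
\begin{equation}\label{eq:Trep}
T(\alpha)=\int c\cdot\alpha+\int F\cdot d\alpha\qquad\text{for all }\alpha\in C_c^\infty(\Omega;\Lambda^{m-1}).
\end{equation}
The least $K$ is comparable to the infimum of $\|c\|_{\MM_m}+\|F\|_{\BMO(\R^n)}$, with constants depending only on $n$.
\end{theorem}

We now describe the proof. By duality, it is enough to write a given form $\alpha$ as a superposition of forms $\Theta(u)$ whose total energy is controlled by
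\[
N_m(w)^m+\int|\alpha/w|^{m'}+\|d\alpha\|_{\HH}.
\]
Here $w$ is any nonnegative test function that is positive on $\supp\alpha$, and $\HH$ is the Hardy space of $\R^n$. An atomic decomposition of $d\alpha$ gives functions $u$ that need not vanish outside $\Omega$. They can be cut off with a function of $w$, but the price is the integral of $\sum|u|^m$ against the energy density of the cut-off. Since the atoms are nested, this sum need not be bounded.

We proceed in three steps. A stopping time argument writes $\alpha$ as a sum of forms $z_0\,dz_1\wedge\dots\wedge dz_{m-1}$ with $|z_0|\le\frac12$, in such a way that the gradients of all the factors are absolutely summable (Section \ref{sec:stop}). We then place the factors $z_0$ in a Riesz product and the others in phases. This gives random functions $u$ with $\E|u_l|^m=1$ at every point, however many terms there are (Section \ref{sec:riesz}). Finally we show that $\|d\alpha\|_{\HH}$ can be distributed among the dyadic level sets of $w$ (Section \ref{sec:loc}). These level sets replace the Whitney cubes of $\Omega$, and $\partial\Omega$ plays no role in the estimates.

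Since the constants do not depend on $\mu$, we also obtain the following criterion.

\begin{corollary}\label{cor:inf}
The following are equivalent.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $C_\varepsilon$ such that $|\langle Lu,\bar u\rangle|\le\varepsilon\|\nabla u\|_{L^2}^2+C_\varepsilon\|u\|_{L^2}^2$ for all $u\in C_c^\infty(\Omega)$.
\item $A^s=0$, and for every $\varepsilon>0$ one can write $b+\Div A^a=c+\Div F$ and $q=\dv h+g$, where $F$ is skew-symmetric, $\|F\|_{\BMO(\R^n)}\le\varepsilon$, $g\in L^\infty(\Omega)$, and, for some $C'_\varepsilon$ and all $u\in C_c^\infty(\Omega)$,
\[
\int(|c|^2+|h|^2)|u|^2\le\varepsilon^2\|\nabla u\|_{L^2}^2+C'_\varepsilon\|u\|_{L^2}^2 .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Our decompositions are obtained from the Hahn--Banach theorem. Unlike \cite{MV06}, we give no formula for $c$ and $F$. The proof also uses that all the functions $u_l$ are measured with the same exponent, so it does not cover forms on $W^{1,p}_0\times W^{1,p'}_0$ with $p\ne2$.
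\end{remark}

\subsection{Related results}
Div-curl estimates and Hardy spaces of exact forms on Lipschitz domains were studied by Auscher, Russ and Tchamitchian \cite{ART} and by Lou and McIntosh \cite{LM}. Kinzebulatov and Vafadar \cite{KV} use the theorem of \cite{MV06} to identify a natural class of drifts for stochastic equations in $\R^n$. Mayboroda and Pacati \cite{MP} develop an elliptic theory for divergence-free form-bounded drifts in one-sided chord-arc domains, where Hardy's inequality is available.

Several of our tools are known. Lemma \ref{lem:B} is the argument of \cite{CLMS}. The truncations in Section \ref{sec:stop} are those of the usual atomic decomposition of Hardy--Sobolev functions, and Lemma \ref{lem:haj} is a known pointwise estimate; see \cite{Mi,KS}. Random signs were used to combine Jacobians by Hyt\"onen \cite{Hy}, and the product in Section \ref{sec:riesz} is the classical one of F.~Riesz. Phases appear in \cite{MV06} as gauge transformations. Lieb and Schrader \cite{LS} write a vector field as a finite sum $\sum\rho_k\nabla\chi_k$ with $\sum\rho_k$ prescribed, and obtain finite energy under smoothness and decay hypotheses. Truncation at dyadic levels is Maz'ya's method \cite{Ma}. The reduction of \eqref{eq:fb} to \eqref{eq:comm} follows \cite{MV06}, and Lemma \ref{lem:q} with $\mu=0$ is in \cite{JMV}. We do not use the main theorems of \cite{MV02,MV06,JMV}.

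\section{Preliminaries and notation}

The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $n$. We fix an integer $2\le m\le n$ and put $m'=m/(m-1)$. Functions and forms are complex-valued unless we say otherwise, and all pairings are bilinear. For forms, $c\cdot\alpha=\sum_Ic_I\alpha_I$, where $I$ runs over increasing multi-indices. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $M$ for the Hardy--Littlewood maximal operator. Compactly supported functions on $\Omega$ are extended by zero.

\subsection{The form \texorpdfstring{$\Theta$}{Theta}}

\begin{lemma}\label{lem:theta}
Let $a$, $u_1,\dots,u_m$ and $\theta_1,\dots,\theta_m$ be locally Lipschitz, with $\theta_1+\dots+\theta_m=0$. Then, almost everywhere,
\begin{align}
\Theta(au)&=a^m\,\Theta(u),\label{eq:homog}\\
\Theta(e^{\ii\theta_1},\dots,e^{\ii\theta_m})&=m(-\ii)^{m-1}\,d\theta_1\wedge\dots\wedge d\theta_{m-1}.\label{eq:phase}
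\end{align}
\end{lemma}

\begin{proof}
Regard $u$ as a column. The coefficient of $dx_{i_1}\wedge\dots\wedge dx_{i_{m-1}}$ in $\Theta(u)$ is $\det[u,\partial_{i_1}u,\dots,\partial_{i_{m-1}}u]$. When $u$ is replaced by $au$, the terms containing derivatives of $a$ are multiples of the column $u$ and drop out. This gives \eqref{eq:homog}.

For $u_l=e^{\ii\theta_l}$ we have $\prod_lu_l=1$, so the determinant equals
\[
\ii^{m-1}\det[\mathbf 1,\partial_{i_1}\theta,\dots,\partial_{i_{m-1}}\theta].
\]
Adding the other rows to the last one turns it into $(m,0,\dots,0)$. Expansion along this row gives \eqref{eq:phase}.
\end{proof}

\subsection{The Hardy space}
Fix a radial $\Phi\in C_c^\infty(B(0,1))$ with $\Phi\ge0$ and $\int\Phi=1$, and write $\Psi_t(x)=t^{-n}\Psi(x/t)$ for any function $\Psi$. For a function or a form $f\in L^1(\R^n)$ set
\[
f^+:=\sup_{t>0}|\Phi_t*f|,\qquad\|f\|_{\HH}:=\|f^+\|_1 .
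\]
The Hardy space $\HH$ consists of those $f$ for which this norm is finite. It contains the space $\HH_0$ of bounded, compactly supported functions with integral zero. In particular, it contains the coefficients of $d\alpha$ for every $\alpha\in\Lip_c$. We use the following results of Fefferman and Stein \cite{FS}; see also \cite[Chapters III and IV]{St93}.
\begin{itemize}
\item[(H1)] For $\Psi\in C_c^\infty(\R^n)$, the function $x\mapsto\sup_{t>0}\sup_{|z-x|<2t}|\Psi_t*f(z)|$ has $L^1$ norm at most $C(n,\Psi)\|f\|_{\HH}$.
\item[(H2)] The Riesz transforms are bounded on $\HH$.
\item[(H3)] If $F\in\BMO(\R^n)$ and $f\in\HH_0$, then $|\int Ff|\lesssim\|F\|_{\BMO}\|f\|_{\HH}$. Conversely, every linear functional on $\HH_0$ bounded by $\|\cdot\|_{\HH}$ has this form, with $\|F\|_{\BMO}\lesssim1$.
\end{itemize}

\subsection{A bilinear maximal function}
For a Lipschitz function $\varphi$ and $g\in L^1_{\loc}(\R^n)$ define
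\[
\BB(\varphi,g)(x):=\sup_{t>0}\frac1t\fint_{B(x,t)}|\varphi(y)-\varphi(x)|\,|g(y)|\,dy .
\]

\begin{lemma}\label{lem:B}
We have $\|\BB(\varphi,g)\|_1\lesssim\|\nabla\varphi\|_m\|g\|_{m'}$. Moreover, for every form $\alpha\in\Lip_c(\R^n)$,
\begin{equation}\label{eq:leib}
[d(\varphi\alpha)]^+\le|\varphi|\,(d\alpha)^++C(n)\,\BB(\varphi,\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Define $r$ and $s$ by $\frac1r=\frac1m+\frac1{2n}$ and $\frac1s=\frac1{m'}+\frac1{2n}$. Since $2\le m\le n$, we have $1<r<m$ and $1<s<m'$. Also $\frac1r-\frac1n=\frac1{s'}$. For $B=B(x,t)$, the Sobolev--Poincar\'e inequality and the bound $|\varphi(x)-\fint_B\varphi|\lesssim t\,M(|\nabla\varphi|)(x)$ give
\[
\Big(\fint_B|\varphi-\varphi(x)|^{s'}\Big)^{1/s'}\lesssim t\,M(|\nabla\varphi|^r)(x)^{1/r}.
\]
Hence $\BB(\varphi,g)\lesssim M(|\nabla\varphi|^r)^{1/r}M(|g|^s)^{1/s}$. The first claim follows from H\"older's inequality and the maximal theorem. The second follows from the identity
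\[
\Phi_t*d(\varphi\alpha)(x)-\varphi(x)\,\Phi_t*d\alpha(x)=\int(\varphi(y)-\varphi(x))\,(d\Phi_t)(x-y)\wedge\alpha(y)\,dy.\qedhere
\]
\end{proof}

Taking $\varphi=u_1$ and the closed form $\alpha=du_2\wedge\dots\wedge du_m$, we recover the estimate of \cite{CLMS}:
\begin{equation}\label{eq:clms}
\|du_1\wedge\dots\wedge du_m\|_{\HH}\lesssim\prod_{l=1}^m\|\nabla u_l\|_m,\qquad u_l\in C_c^\infty(\R^n).
\end{equation}

\subsection{Duality}
Let $\alpha\in C_c^\infty(\Omega;\Lambda^{m-1})$. We call $w$ a \emph{weight for} $\alpha$ if $w\in\Lip_c(\Omega)$, $w\ge0$, and $w>0$ on $\supp\alpha$. The quotient $\alpha/w$ is taken to be zero off $\supp\alpha$. Set
\[
P(\alpha):=\inf\Big\{N_m(w)^m+\int|\alpha/w|^{m'}:\ w\text{ is a weight for }\alpha\Big\}.
\]

\begin{lemma}\label{lem:P}
$P$ is a seminorm. If a linear functional $\ell$ satisfies $|\ell|\le P$, then $\ell(\alpha)=\int c\cdot\alpha$ for some $c$ with $\|c\|_{\MM_m}\le2$.
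\end{lemma}

\begin{proof}
Replacing $(\alpha,w)$ by $(t\alpha,|t|^{1/m}w)$, $t\neq0$, multiplies both terms by $|t|$, so $P$ is homogeneous. If $w_1,w_2$ are weights for $\alpha_1,\alpha_2$, then $w=(w_1^m+w_2^m)^{1/m}$ is a weight for $\alpha_1+\alpha_2$. By H\"older's inequality,
\[
|\nabla w|^m\le|\nabla w_1|^m+|\nabla w_2|^m,\qquad
\Big|\frac{\alpha_1+\alpha_2}{w}\Big|^{m'}\le\Big|\frac{\alpha_1}{w_1}\Big|^{m'}+\Big|\frac{\alpha_2}{w_2}\Big|^{m'}.
\]
Thus $P$ is subadditive.

Now let $|\ell|\le P$. Multiplying $w$ by the constant that makes the two terms equal, we find
\[
|\ell(\alpha)|\le2\,N_m(w)\,\|\alpha/w\|_{m'}\qquad\text{whenever }\supp\alpha\subset\{w>0\}.
\]
Weights equal to $1$ on a given compact set show that $\ell$ is represented by some $c\in L^m_{\loc}(\Omega)$. For a general $w$, duality in $L^{m'}(\{w>0\},w^{-m'}dx)$ gives $\|cw\|_m\le2N_m(w)$. It remains to take $w=|u|$ and to note that $N_m(|u|)\le N_m(u)$.
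\end{proof}

We use the Hahn--Banach theorem in the following form.
\begin{itemize}
\item[(HB)] Let $J_i:X\to X_i$, $i=1,2$, be linear maps into spaces with seminorms $p_i$. If a linear functional $\ell$ on $X$ satisfies $|\ell(x)|\le p_1(J_1x)+p_2(J_2x)$, then $\ell=\ell_1\circ J_1+\ell_2\circ J_2$, where $\ell_i$ is linear on $X_i$ and $|\ell_i|\le p_i$.
\end{itemize}
To see this, extend the functional $(J_1x,J_2x)\mapsto\ell(x)$ to $X_1\times X_2$.

\subsection{Whitney cubes}\label{sub:whitney}
Every open set $O\ne\R^n$ is the union of a family $\mathcal W(O)$ of dyadic cubes $Q$, with centers $x_Q$ and side lengths $\ell(Q)$, having the following properties \cite[Chapter VI]{St70}. The cubes $Q^*=\frac98Q$ lie in $O$, are locally finite there, and have bounded overlap. On $Q^*$ we have $\dist(\cdot,\R^n\setminus O)\approx\ell(Q)$. There are functions $\varphi_Q,\chi_Q\in C_c^\infty(Q^*)$ with values in $[0,1]$ such that
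\[
\sum_Q\varphi_Q=\mathbf 1_O,\qquad\chi_Q=1\text{ near }\supp\varphi_Q,\qquad|\nabla\varphi_Q|+|\nabla\chi_Q|\lesssim\ell(Q)^{-1}.
\]
We shall apply this only to level sets of a maximal function.

\section{A stopping time decomposition of differential forms}\label{sec:stop}

This section and the next take place in $\R^n$.

\begin{proposition}\label{prop:stop}
Let $\beta$ be a real $(m-1)$-form with coefficients in $\Lip_c(\R^n)$. There are real, bounded Lipschitz functions $z_{\nu,l}$, where $\nu\ge1$ and $0\le l\le m-1$, such that
\begin{itemize}
\item[(i)] $|z_{\nu,0}|\le\frac12$ everywhere;
\item[(ii)] the function $Z:=\sum_{\nu}\sum_l|\nabla z_{\nu,l}|$ satisfies $\int Z^m\lesssim\|\beta\|_{m'}^{m'}+\|d\beta\|_{\HH}$;
\item[(iii)] $\beta=\sum_\nu z_{\nu,0}\,dz_{\nu,1}\wedge\dots\wedge dz_{\nu,m-1}$, with convergence in $L^{m'}(\R^n)$.
\end{itemize}
\end{proposition}

We first recall a pointwise estimate.

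\begin{lemma}\label{lem:haj}
Let $f\in W^{1,1}_{\loc}(\R^n)$ be continuous. There is a lower semicontinuous function $H_f:\R^n\to[0,\infty]$ such that
\[
|f(x)-f(y)|\le|x-y|\,(H_f(x)+H_f(y))\qquad\text{for all }x\ne y.
\]
It satisfies $\|H_f\|_1\lesssim\|\nabla f\|_{\HH}$ if $\nabla f\in\HH$, and $\|H_f\|_{m'}\lesssim\|\nabla f\|_{m'}$ if $\nabla f\in L^{m'}$.
\end{lemma}

\begin{proof}
Put $f_t=\Phi_t*f$ and $\Psi^l(x)=x_l\Phi(x)$. Then $\partial_tf_t=-\sum_l\Psi^l_t*\partial_lf$ and $\nabla f_t=\Phi_t*\nabla f$. Define
\[
H_f(x):=\sup_{t>0}|\partial_tf_t(x)|+\sup_{t>0}\,\sup_{|z-x|<2t}|\nabla f_t(z)|.
\]
This function is lower semicontinuous. The norm bounds follow from (H1) and from $H_f\lesssim M(|\nabla f|)$. For $t=|x-y|$ we have
\[
|f(x)-f_t(x)|+|f_t(x)-f_t(y)|\le tH_f(x),\qquad|f_t(y)-f(y)|\le tH_f(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stop}]
\emph{Step 1: the stopping sets.} Let $\Gamma$ be the fundamental solution of $\Delta$. Let $\delta=\sum_l\iota_{e_l}\partial_l$, where $\iota$ denotes contraction, so that $\delta d+d\delta=\Delta$. Then
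\[
\beta=\sigma+d\gamma,\qquad\sigma:=\delta d(\Gamma*\beta)=\delta(\Gamma*d\beta),\qquad\gamma:=\delta(\Gamma*\beta)=\Gamma*\delta\beta .
\]
Since $d\beta$ and $\delta\beta$ are bounded and compactly supported, $\sigma$ is continuous and $\gamma$ is $C^1$. The coefficients of $\sigma$ and $\nabla\gamma$ are linear combinations of second order Riesz transforms of those of $\beta$. The coefficients of $\nabla\sigma$ are obtained in the same way from those of $d\beta$. By the $L^{m'}$ boundedness of the Riesz transforms and (H2),
\[
\|\sigma\|_{m'}+\|\nabla\gamma\|_{m'}\lesssim\|\beta\|_{m'},\qquad\|\nabla\sigma\|_{\HH}\lesssim\|d\beta\|_{\HH}.
\]
Write $\sigma=\sum_{|I|=m-1}\sigma_I\,dx_I$ and $\gamma=\sum_{|J|=m-2}\gamma_J\,dx_J$, and set
\[
G:=\sum_I\big(H_{\sigma_I}+|\sigma_I|^{m'}\big)+\sum_JH_{\gamma_J}^{m'},\qquad O_k:=\{G>2^k\},\quad k\in\Z .
\]
By Lemma \ref{lem:haj},
\begin{equation}\label{eq:G}
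\int G\lesssim\|\beta\|_{m'}^{m'}+\|d\beta\|_{\HH}.
\end{equation}
The sets $O_k$ are open, have finite measure, and decrease with $k$.

\emph{Step 2: truncation.} On $\R^n\setminus O_k$ the function $\sigma_I$ is $2^{k+1}$-Lipschitz and bounded by $2^{k/m'}$. Extend it to a function $\sigma_I^k$ on $\R^n$ with the same two bounds, by McShane's formula followed by a truncation. On the same set $\gamma_J$ is $2^{1+k/m'}$-Lipschitz. Let $\gamma_J^k$ be an extension with the same Lipschitz constant.

As $k\to-\infty$, both $\|\sigma_I^k\|_\infty$ and $\|\nabla\gamma_J^k\|_\infty$ tend to zero. Off $O_k$ we have $\sigma_I^k=\sigma_I$ and, almost everywhere, $\nabla\gamma_J^k=\nabla\gamma_J$. Almost every point lies outside $O_k$ for all large $k$. Therefore, almost everywhere,
\[
\sigma_I=\sum_{k\in\Z}(\sigma_I^{k+1}-\sigma_I^k),\qquad d\gamma_J=\sum_{k\in\Z}d(\gamma_J^{k+1}-\gamma_J^k).
\]
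For $Q\in\mathcal W(O_k)$ put
\[
s_{I,k,Q}:=\varphi_Q\,(\sigma_I^{k+1}-\sigma_I^k),\qquad g_{J,k,Q}:=\varphi_Q\,(\gamma_J^{k+1}-\gamma_J^k).
\]
The two differences vanish off $O_k$. On $Q^*$ each is thus bounded by $C\ell(Q)$ times its Lipschitz constant. It follows that
\begin{equation}\label{eq:atoms}
|s_{I,k,Q}|\le3\cdot2^{k/m'},\qquad|\nabla s_{I,k,Q}|\lesssim2^k\,\mathbf 1_{Q^*},\qquad|\nabla g_{J,k,Q}|\lesssim2^{k/m'}\,\mathbf 1_{Q^*},
\end{equation}
and, almost everywhere,
\begin{equation}\label{eq:sum}
\beta=\sum_{k\in\Z}\ \sum_{Q\in\mathcal W(O_k)}\Big(\sum_Is_{I,k,Q}\,dx_I+\sum_Jdg_{J,k,Q}\wedge dx_J\Big).
\end{equation}

\emph{Step 3: factorization.} Fix $k$ and $Q\in\mathcal W(O_k)$, and let
\[
y_i(x):=2^{k/m}\chi_Q(x)\,(x-x_Q)_i,\qquad1\le i\le n.
\]
Then $|\nabla y_i|\lesssim2^{k/m}\mathbf 1_{Q^*}$, and $dy_i=2^{k/m}dx_i$ on $\supp\varphi_Q$. Each term of \eqref{eq:sum} equals $z_0\,dz_1\wedge\dots\wedge dz_{m-1}$ for the following choice of functions. For $I=(i_1,\dots,i_{m-1})$ take
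\[
(z_0,\dots,z_{m-1})=\big(\tfrac16\,2^{-k/m'}s_{I,k,Q},\ 6y_{i_1},\ y_{i_2},\dots,y_{i_{m-1}}\big).
\]
For $J=(j_1,\dots,j_{m-2})$ take
\[
(z_0,\dots,z_{m-1})=\big(\tfrac12,\ 2^{1-k(m-2)/m}g_{J,k,Q},\ y_{j_1},\dots,y_{j_{m-2}}\big).
\]
When $m=2$, only the first two entries are present. By \eqref{eq:atoms}, in both cases $|z_0|\le\frac12$ and $|\nabla z_l|\lesssim2^{k/m}\mathbf 1_{Q^*}$ for every $l$.

Enumerate all the terms by $\nu$, adding zero terms if there are only finitely many. Then (i) holds. The bounded overlap of the cubes $Q^*$ gives
\[
Z\lesssim\sum_{k\in\Z}2^{k/m}\mathbf 1_{O_k}\lesssim G^{1/m},
\]
so (ii) follows from \eqref{eq:G}. Finally, the sum of the moduli of the terms in \eqref{eq:sum} is at most $Z^{m-1}\in L^{m'}$. The series may therefore be rearranged, and (iii) follows by dominated convergence.
\end{proof}

\section{Construction of test functions by Riesz products}\label{sec:riesz}

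\begin{proposition}\label{prop:riesz}
Let $z_{\nu,l}$ and $Z$ be as in Proposition \ref{prop:stop}, and let $\beta_N$ be the sum of the first $N$ terms in \textup{(iii)}. There are bounded Lipschitz functions $U_1,\dots,U_m$ on $\R^n$, depending on a point of a finite probability space, such that
\begin{itemize}
\item[(i)] $\E|U_l(x)|^m=1$ for every $x\in\R^n$;
\item[(ii)] $\E|\nabla U_l|^m\lesssim Z^m$ almost everywhere;
\item[(iii)] $\E\,\Theta(U)=m(-\ii)^{m-1}\beta_N$ almost everywhere.
\end{itemize}
The implicit constant does not depend on $N$.
\end{proposition}

\begin{proof}
Let $\epsilon_{\nu,l}$, for $1\le\nu\le N$ and $1\le l\le m-1$, be independent uniform random signs. Define
\[
R:=\prod_{\nu=1}^N\big(1+\epsilon_{\nu,1}\cdots\epsilon_{\nu,m-1}\,z_{\nu,0}\big),\qquad
\theta_l:=\sum_{\nu=1}^N\epsilon_{\nu,l}\,z_{\nu,l}\quad(1\le l\le m-1).
\]
Put $\theta_m:=-(\theta_1+\dots+\theta_{m-1})$ and
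\[
U_l:=R^{1/m}e^{\ii\theta_l},\qquad1\le l\le m .
\]
Every factor of $R$ lies in $[\frac12,\frac32]$, so $U_l$ is bounded and Lipschitz. The factors are independent and have mean one. Hence $\E R=1$, which is (i). We also have $|\nabla R|\le2RZ$ and $|\nabla\theta_l|\le Z$. Thus $|\nabla U_l|\le2R^{1/m}Z$, and (ii) follows.

By Lemma \ref{lem:theta}, $\Theta(U)=m(-\ii)^{m-1}R\,d\theta_1\wedge\dots\wedge d\theta_{m-1}$. Expanding the phases,
\[
\E\big[R\,d\theta_1\wedge\dots\wedge d\theta_{m-1}\big]
=\sum_{\nu_1,\dots,\nu_{m-1}}\E\Big[R\prod_{l=1}^{m-1}\epsilon_{\nu_l,l}\Big]\,dz_{\nu_1,1}\wedge\dots\wedge dz_{\nu_{m-1},m-1}.
\]
On the other hand,
\[
R=\sum_{Y\subset\{1,\dots,N\}}\ \prod_{\nu\in Y}\Big(z_{\nu,0}\prod_{l=1}^{m-1}\epsilon_{\nu,l}\Big).
\]
Products over distinct sets of signs are orthogonal. The set of signs belonging to $Y$ coincides with $\{\epsilon_{\nu_l,l}\}_{l=1}^{m-1}$ only when $Y=\{\nu\}$ and $\nu_1=\dots=\nu_{m-1}=\nu$. The expectation $\E[R\prod_l\epsilon_{\nu_l,l}]$ equals $z_{\nu,0}$ in that case and vanishes otherwise. This proves (iii).
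\end{proof}

\section{Localization to level sets and proof of Theorem \ref{th:forms}}\label{sec:loc}

Fix smooth functions $\eta,\zeta:[0,\infty)\to[0,1]$ such that
\begin{gather*}
\supp\eta\subset[\tfrac12,2],\qquad\sum_{j\in\Z}\eta(2^{-j}t)=1\quad\text{for }t>0,\\
\supp\zeta\subset(\tfrac14,4),\qquad\zeta=1\text{ on }[\tfrac12,2].
\end{gather*}
Let $\alpha\in C_c^\infty(\Omega;\Lambda^{m-1})$ and let $w$ be a weight for $\alpha$. We set
\[
\eta_j:=\eta(2^{-j}w),\qquad\alpha_j:=\eta_j\alpha,\qquad E_j:=\{2^{j-2}<w<2^{j+2}\}.
\]
The forms $\alpha_j$ are Lipschitz, only finitely many are nonzero, and their sum is $\alpha$. Each point belongs to at most four of the sets $E_j$.

\begin{lemma}\label{lem:loc}
We have
\[
\sum_j\|d\alpha_j\|_{\HH}\lesssim\|d\alpha\|_{\HH}+\|\nabla w\|_m\,\|\alpha/w\|_{m'}.
\]
\end{lemma}

\begin{proof}
Put $g=|\alpha|/w$. By \eqref{eq:leib},
\[
(d\alpha_j)^+\lesssim\eta_j\,(d\alpha)^++\BB(\eta_j,\alpha\mathbf 1_{E_j})+\BB(\eta_j,\alpha\mathbf 1_{\R^n\setminus E_j}).
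\]
The first terms add up to $(d\alpha)^+$.

For the second terms, note that $|\nabla\eta_j|\lesssim2^{-j}|\nabla w|\mathbf 1_{E_j}$ and that $|\alpha|\le2^{j+2}g$ on $E_j$. Lemma \ref{lem:B} and H\"older's inequality for sums give
\[
\sum_j\|\BB(\eta_j,\alpha\mathbf 1_{E_j})\|_1\lesssim\sum_j\|\mathbf 1_{E_j}\nabla w\|_m\,\|\mathbf 1_{E_j}g\|_{m'}\lesssim\|\nabla w\|_m\|g\|_{m'}.
\]

For the third terms, let $y\notin E_j$, so that $\eta_j(y)=0$. If $\eta_j(x)\ne0$, then $2^{j-1}\le w(x)\le2^{j+1}$. Hence either $w(y)\le w(x)/2$ or $w(y)\ge2w(x)$, and in both cases $w(y)\le2|w(y)-w(x)|$. Consequently, for all $x$,
\[
|\eta_j(y)-\eta_j(x)|\,|\alpha(y)|=\eta_j(x)\,w(y)\,g(y)\le2\eta_j(x)\,|w(y)-w(x)|\,g(y).
\]
It follows that $\BB(\eta_j,\alpha\mathbf 1_{\R^n\setminus E_j})\le2\eta_j\,\BB(w,g)$. The sum over $j$ is at most $2\BB(w,g)$, and Lemma \ref{lem:B} completes the proof.
\end{proof}

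We can now prove the main estimate.

\begin{proposition}\label{prop:main}
Suppose that $T$ satisfies \eqref{eq:T}. Then, for all $\alpha\in C_c^\infty(\Omega;\Lambda^{m-1})$,
\[
|T(\alpha)|\lesssim K\big(P(\alpha)+\|d\alpha\|_{\HH}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\alpha$ is real and nonzero. Let $w$ be a weight for $\alpha$, let $D=\supp w$, and let $0<2\varepsilon<\dist(D,\R^n\setminus\Omega)$.

\emph{Step 1: regularization.} Let $D_\varepsilon$ be the closed $\varepsilon$-neighborhood of $D$. For integrable forms $\omega$ supported in $D_\varepsilon$, put $T_\varepsilon(\omega):=T(\Phi_\varepsilon*\omega)$. This functional is continuous in the $L^1$ norm. If $u_1,\dots,u_m$ are smooth and supported in $D_\varepsilon$, then
\[
T_\varepsilon(\Theta(u))=\int\Phi_\varepsilon(y)\,T\big(\Theta(u(\cdot-y))\big)\,dy .
\]
By \eqref{eq:T} and the inequality between the geometric and arithmetic means,
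\begin{equation}\label{eq:Teps}
|T_\varepsilon(\Theta(u))|\le\frac Km\sum_{l=1}^m\Big(\int|\nabla u_l|^m\,dx+\int\Phi_\varepsilon*|u_l|^m\,d\mu\Big).
\end{equation}
A Lipschitz function supported in $D$ is the limit of its mollifications, both uniformly and in $W^{1,m}$. Hence \eqref{eq:Teps} also holds for such functions.

\emph{Step 2: a single level.} Fix $j$ and let $a_j:=2^j\zeta(2^{-j}w)$. This Lipschitz function is supported in $D$, is bounded by $2^j$, and equals $2^j$ on $\supp\alpha_j$. Apply Propositions \ref{prop:stop} and \ref{prop:riesz} to $\beta:=2^{-jm}\alpha_j$, and put $u_l:=a_jU_l$. By \eqref{eq:homog},
\[
\E\,\Theta(u)=m(-\ii)^{m-1}a_j^m\beta_N .
\]
Moreover,
\[
\E|u_l|^m=a_j^m,\qquad\E|\nabla u_l|^m\lesssim|\nabla a_j|^m+2^{jm}Z^m .
\]
As $N\to\infty$, the forms $a_j^m\beta_N$ converge in $L^1$ to $a_j^m\beta=\alpha_j$. Since $mm'-m=m'$, part (ii) of Proposition \ref{prop:stop} gives
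\[
2^{jm}\int Z^m\lesssim\int|2^{-j}\alpha_j|^{m'}+\|d\alpha_j\|_{\HH}.
\]
Taking expectations in \eqref{eq:Teps} and letting $N\to\infty$, we obtain
\begin{equation}\label{eq:level}
|T_\varepsilon(\alpha_j)|\lesssim K\Big(\int|\nabla a_j|^m+\int\Phi_\varepsilon*a_j^m\,d\mu+\int|2^{-j}\alpha_j|^{m'}+\|d\alpha_j\|_{\HH}\Big).
\end{equation}

\emph{Step 3: summation.} We have
\[
a_j\le4w\,\mathbf 1_{E_j},\qquad|\nabla a_j|\lesssim|\nabla w|\,\mathbf 1_{E_j},\qquad|2^{-j}\alpha_j|\le2\,|\alpha/w|\,\mathbf 1_{E_j}.
\]
Sum \eqref{eq:level} over $j$, and use Lemma \ref{lem:loc} and Young's inequality. This gives
\[
|T_\varepsilon(\alpha)|\lesssim K\Big(\int|\nabla w|^m+\int\Phi_\varepsilon*w^m\,d\mu+\int|\alpha/w|^{m'}+\|d\alpha\|_{\HH}\Big).
\]
As $\varepsilon\to0$, we have $T_\varepsilon(\alpha)\to T(\alpha)$, because $\alpha$ is smooth. Also $\Phi_\varepsilon*w^m\to w^m$ uniformly, with supports in a fixed compact subset of $\Omega$. We pass to the limit and take the infimum over $w$.
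\end{proof}

\begin{proof}[Proof of Theorem \ref{th:forms}]
Assume \eqref{eq:T}. By Proposition \ref{prop:main}, we may apply (HB) with $J_1\alpha=\alpha$ and $J_2\alpha=d\alpha$. We obtain $T(\alpha)=\ell_1(\alpha)+\ell_2(d\alpha)$, where $|\ell_1|\lesssim KP$ and $|\ell_2|\lesssim K\|\cdot\|_{\HH}$ on $m$-forms with coefficients in $\HH_0$. Lemma \ref{lem:P} and (H3) give \eqref{eq:Trep}, with $\|c\|_{\MM_m}+\|F\|_{\BMO}\lesssim K$.

Conversely, assume \eqref{eq:Trep}. By H\"older's inequality,
\[
\Big|\int c\cdot\Theta(u)\Big|\lesssim\sum_l\|cu_l\|_m\prod_{k\ne l}\|\nabla u_k\|_m\lesssim\|c\|_{\MM_m}\prod_lN_m(u_l).
\]
By (H3) and \eqref{eq:clms}, $|\int F\cdot d\Theta(u)|\lesssim\|F\|_{\BMO}\prod_lN_m(u_l)$. These two bounds give \eqref{eq:T}.
\end{proof}

\section{Applications to second order operators and Jacobians}

\subsection{Second order operators}
In this subsection $m=2$, and we identify $1$-forms with vector fields. We begin with the potential.

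\begin{lemma}\label{lem:q}
Suppose that $|\langle q,uv\rangle|\le K\,N_2(u)N_2(v)$ for all $u,v\in C_c^\infty(\Omega)$. Then $q=\dv h+g\mu$, with $\|h\|_{\MM_2}+\|g\|_{L^\infty(\mu)}\lesssim K$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\Omega)$, let $w$ be a weight for $\nabla f$, and put $u=(w^2+|f|)^{1/2}$. Near each point, either $w$ is positive or $f$ is constant. Hence $u\in\Lip_c(\Omega)$. A zero of $f$ that lies in $\supp f$ also lies in $\supp\nabla f$, so $u>0$ on $\supp f$. Thus $v:=f/u$ belongs to $\Lip_c(\Omega)$. Since $|f|\le u^2$,
\[
|v|\le u,\qquad|\nabla u|\le|\nabla w|+\frac{|\nabla f|}{2w},\qquad|\nabla v|\le\frac{|\nabla f|}{w}+|\nabla u|.
\]
For small $\varepsilon$, the functions $u_\varepsilon=\Phi_\varepsilon*u$ and $v_\varepsilon=f/u_\varepsilon$ belong to $C_c^\infty(\Omega)$ and have product $f$. They converge to $u$ and $v$ uniformly and in $W^{1,2}$. Therefore
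\[
|\langle q,f\rangle|\le K\,N_2(u)N_2(v)\lesssim K\Big(N_2(w)^2+\int|\nabla f/w|^2+\int|f|\,d\mu\Big).
\]
Taking the infimum over $w$ gives $|\langle q,f\rangle|\lesssim K\big(P(\nabla f)+\|f\|_{L^1(\mu)}\big)$. The conclusion follows from (HB), Lemma \ref{lem:P}, and the duality between $L^1(\mu)$ and $L^\infty(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $b_1=b+\Div A^a$. Since $\dv(A^a\nabla u)=(\Div A^a)\cdot\nabla u$,
\begin{equation}\label{eq:split}
\langle Lu,v\rangle=-\sum_{k,l}\langle a^s_{kl},\partial_lu\,\partial_kv\rangle+\langle b_1,v\nabla u\rangle+\langle q,uv\rangle .
\end{equation}

Assume (i)--(iii). The contributions of $A^s$, $c$, $h$ and $g$ to \eqref{eq:split} are bounded by the Cauchy--Schwarz inequality and \eqref{eq:mult}. The remaining term is
\[
\langle\Div F,v\nabla u\rangle=-\sum_{k<l}\int F_{kl}\,(\partial_kv\,\partial_lu-\partial_lv\,\partial_ku).
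\]
By (H3) and \eqref{eq:clms}, its modulus is at most $C\|F\|_{\BMO}\|\nabla u\|_2\|\nabla v\|_2$. This proves \eqref{eq:fb}, with the stated upper bound for $K$.

Now assume \eqref{eq:fb}. Take $u=\varphi e^{\ii t\xi\cdot x}$ and $v=\psi e^{-\ii t\xi\cdot x}$, where $\varphi,\psi\in C_c^\infty(\Omega)$ and $\xi\in\R^n$ is a unit vector. Then \eqref{eq:split} is a polynomial of degree at most two in $t$. Dividing by $t^2$ and letting $t\to\infty$, we get
\[
|\langle A^s\xi\cdot\xi,\varphi\psi\rangle|\le K\|\varphi\|_2\|\psi\|_2 .
\]
Given $f\in C_c^\infty(\Omega)$, choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\supp f$, and take
\[
\varphi=\chi\,(|f|^2+\tau)^{1/4},\qquad\psi=f\,(|f|^2+\tau)^{-1/4},\qquad\tau>0.
\]
Letting $\tau\to0$ gives $|\langle A^s\xi\cdot\xi,f\rangle|\le K\|f\|_1$. By polarization in $\xi$, (i) holds with $\|A^s\|_{L^\infty}\lesssim K$.

It follows that the form $\langle b_1,v\nabla u\rangle+\langle q,uv\rangle$ is bounded by $CK\,N_2(u)N_2(v)$. Exchanging $u$ and $v$ and subtracting, we obtain \eqref{eq:comm} with constant $CK$. Theorem \ref{th:forms} gives $c$ and a $2$-form $F'$, with $\|c\|_{\MM_2}+\|F'\|_{\BMO}\lesssim K$, such that
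\[
\langle b_1,\alpha\rangle=\int c\cdot\alpha+\sum_{k<l}\int F'_{kl}\,(\partial_k\alpha_l-\partial_l\alpha_k).
\]
This is (ii), for the skew-symmetric matrix with $F_{kl}=-F'_{kl}$ when $k<l$.

By the first part of the proof, $\langle b_1,v\nabla u\rangle$ is then bounded by $CK\,N_2(u)N_2(v)$. Hence so is $\langle q,uv\rangle$, and Lemma \ref{lem:q} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inf}]
Assume (1), and take $\mu=(C_\varepsilon/\varepsilon)\,dx$. By polarization, \eqref{eq:fb} holds with $K=2\varepsilon$. Theorem \ref{th:main} gives $\|A^s\|_{L^\infty}\lesssim\varepsilon$ and a decomposition as in (2), with $C(n)\varepsilon$ in place of $\varepsilon$. Since $\varepsilon$ is arbitrary, (2) follows.

Assume (2), and take $\mu=t\,dx$, so that $g\,dx=(g/t)\mu$. For large $t$, each of $\|c\|_{\MM_2}$, $\|h\|_{\MM_2}$ and $\|g/t\|_{L^\infty}$ is at most $\varepsilon$. Theorem \ref{th:main} then gives \eqref{eq:fb} with $K\lesssim\varepsilon$, which implies (1).
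\end{proof}

\subsection{Jacobians}

\begin{proof}[Proof of Theorem \ref{th:jac}]
Let $m=n$. Identify a vector field $X$ with the form $\alpha=\iota_X(dx_1\wedge\dots\wedge dx_n)$, so that $d\alpha$ corresponds to $\dv X$. Define $T(\alpha):=\langle S,\dv X\rangle$. Then $T(\Theta(u))=n\langle S,\det\nabla u\rangle$. By Theorem \ref{th:forms}, \eqref{eq:jac} is equivalent, with comparable constants, to the existence of $c\in\MM_n$ and $F\in\BMO(\R^n)$ such that
\[
\langle S-F,\dv X\rangle=\int c\cdot X\qquad\text{for all }X\in C_c^\infty(\Omega;\mathbb C^n).
\]
This identity says that $S_0:=S-F$ has gradient $-c$ in $\Omega$. A distribution whose gradient is in $L^n_{\loc}(\Omega)$ belongs to $W^{1,n}_{\loc}(\Omega)$, and the theorem follows.
\end{proof}

\end{document}
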